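\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the $(p,q)$ theorem for $d$-intervals]{A short proof of the $(p,q)$ theorem for $d$-intervals and $d$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zerbib showed that if some $q$ out of any $p$ members of a family of $d$-intervals have a common point, then $O_{p,q}(d^{\frac{q}{q-1}})$ points suffice to pierce the family. We give a short proof of this theorem, with smaller constants. The proof applies the hypothesis to one random subfamily and takes expectations, and the only outside result it needs is linear programming duality. The same computation gives a bound linear in $p$, and it carries over to $d$-trees and to graphs of bounded tree-width.
\end{abstract}

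\maketitle

\section{Introduction}

A (homogeneous) \emph{$d$-interval} is a non-empty subset of $\mathbb{R}$ with at most $d$ components, each of them a compact interval or a point. Its \emph{left endpoints} are those of its components. A \emph{hypergraph of $d$-intervals} is a finite non-empty family $H$ of such sets, called \emph{edges}. Families are indexed, so two edges may be equal as sets.

The \emph{covering number} $\tau(H)$ is the least number of points needed to pierce all edges. A \emph{fractional cover} is a finitely supported non-negative function $g$ on the points with $g(h)\ge 1$ for every edge $h$, where $g(A)=\sum_{v\in A}g(v)$. A \emph{fractional matching} is a function $f:H\to[0,1]$ with $\sum_{h\ni v}f(h)\le 1$ for every point $v$. Points lying in the same edges are interchangeable, so these conditions define a dual pair of finite linear programs. Hence the least total weight of a fractional cover equals the largest total weight of a fractional matching. We write $\tau^*(H)$ for this number.

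Throughout, $p\ge q>1$ are integers. We say that $H$ has the \emph{$(p,q)$ property} if any $p$ of its edges include $q$ with a common point. For $d=1$ this forces $\tau(H)\le p-q+1$ whenever $|H|\ge p$, as shown by Hadwiger and Debrunner \cite{HD}. For $q=2$, topological arguments of Tardos \cite{tardos} and Kaiser \cite{kaiser} give $\tau(H)\le (p-1)(d^2-d+1)$, and examples of Matou\v{s}ek \cite{matousek} show that the exponent of $d$ cannot be lowered. Alon \cite{alon} obtained the bound $2(p-1)d^2$ without topology, by the method of Alon and Kleitman \cite{AK}. In \cite{alon1} he extended it to \emph{hypergraphs of $d$-trees}, whose edges are the vertex sets of non-empty subgraphs of a fixed finite tree, each with at most $d$ components.

For general $q$, the main theorem of Zerbib \cite[Theorem 1.3]{zerbib} states that a hypergraph of $d$-intervals with the $(p,q)$ property satisfies
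\begin{equation}\label{eq:zerbib}
\tau(H)\le \max\Big\{(2e)^{\frac{1}{q-1}}\cdot\frac{e}{q}(pd)^{\frac{q}{q-1}}+d,~2p^2d\Big\}.
\end{equation}
Her proof turns a fractional matching into a multiset of edges. As duplication can destroy the $(p,q)$ property, it estimates the number of $p$-tuples without repetitions, deduces a lower bound on the number of intersecting $q$-tuples, and then finds by averaging a point lying in many edges. Recently Keller and Smorodinsky \cite{KS} proved $\tau(H)=O(pd^{\frac{q}{q-1}})$ with an absolute constant. They also pass to a multiset, and count its intersecting $q$-tuples using de Caen's Tur\'an-type theorem for hypergraphs.

In this paper we prove both results without multisets, Tur\'an-type estimates or a fractional Helly step. We begin with the case $p=q$, where the bounds are those of \cite[Theorem 1.2]{zerbib} with their additive terms removed.

\begin{theorem}\label{pp}
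Let $H$ be a hypergraph of $d$-intervals with at least $p$ edges and with the $(p,p)$ property. Then $\tau^*(H)\le (pd)^{\frac{1}{p-1}}$ and $\tau(H)\le p^{\frac{1}{p-1}}d^{\frac{p}{p-1}}$.
\end{theorem}

Our main purpose is a short proof of the next theorem. It implies \eqref{eq:zerbib} for all $p$, $q$ and $d$, since each of its two terms is smaller than the corresponding term there.

\begin{theorem}\label{pq}
Every hypergraph $H$ of $d$-intervals with the $(p,q)$ property satisfies
$$\tau(H)\le\max\Big\{\frac{e}{q}(pd)^{\frac{q}{q-1}},~pd\Big\}.$$
\end{theorem}

Changing one parameter in the proof gives the bound of \cite{KS} quoted above, with an additional factor $1/q$ in the leading term. For $\tau^*$ the resulting leading term is optimal up to an absolute constant.

\begin{theorem}\label{linear}
Every hypergraph $H$ of $d$-intervals with the $(p,q)$ property satisfies
$$\frac{\tau(H)}{d}\le\tau^*(H)\le\max\Big\{\frac{2ep}{q}(2d)^{\frac{1}{q-1}},~2p\Big\}.$$
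For all $p$, $q$ and $d$, some such hypergraph has $\tau^*(H)\ge\frac{p}{2eq}d^{\frac{1}{q-1}}$.
\end{theorem}

The extensions in \cite[Theorems 1.4--1.6]{zerbib} require no further counting.

\begin{theorem}\label{trees}
The upper bounds in Theorems \ref{pp}, \ref{pq} and \ref{linear} hold also for hypergraphs of $d$-trees.
\end{theorem}

\begin{theorem}\label{tw}
Suppose that the edges of $H$ are the vertex sets of non-empty subgraphs, each with at most $d$ components, of a finite graph of tree-width at most $k$. If $H$ has the $(p,q)$ property, then
$$\tau(H)\le(k+1)\cdot\max\Big\{\frac{e}{q}(pd)^{\frac{q}{q-1}},~pd\Big\}.$$
\end{theorem}

The remaining result of \cite{zerbib} is the topological bound $\tau(H)\le d^{\frac{p}{p-1}}$ under the $(p,p)$ property for \emph{separated} $d$-intervals, which have one component on each of $d$ fixed disjoint segments. Theorem \ref{pp} recovers it only up to the factor $p^{\frac{1}{p-1}}\le 2$.

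Section \ref{sec:pp} contains two elementary lemmas and the proof of Theorem \ref{pp}. Theorems \ref{pq} and \ref{linear} are proved in Section \ref{sec:pq}, which uses only those two lemmas. Sections \ref{sec:trees} and \ref{sec:tw} treat trees and tree-width.

As in \cite{alon, zerbib, KS}, we bound $\tau^*$ first and then apply Alon's inequality $\tau\le d\tau^*$, whose proof is included. The simplification is in the bound on $\tau^*$. We sample a subfamily according to a fractional matching, and delete every edge that has a left endpoint in $q-1$ other sampled edges. At most $p-1$ edges can survive, and taking expectations gives the bound.

The device itself is the classical deletion method (see, e.g., \cite{spencer}), known in optimization as randomized rounding with alteration. The closest use of it known to us is by Bansal, Korula, Nagarajan and Srinivasan \cite{BKNS}. Their result on column-sparse packing programs implies $\tau^*=O(pd^{\frac{1}{q-1}})$ under the $(p,q)$ property when every edge consists of at most $d$ points. Geometric uses appear in \cite{CH, EHR}. What we add is that the left endpoints can play the role of these $d$ points, and that the $(p,q)$ theorem then follows directly.

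\section{Families of $d$-intervals with the $(p,p)$ property}\label{sec:pp}

Both lemmas of this section are known. Versions of the first appear in \cite{alon, zerbib, KS}, and the second is due to Alon \cite{alon}.

\begin{lemma}\label{endpoint}
If finitely many $d$-intervals have a common point, then one of them has a left endpoint that lies in all of them.
\end{lemma}
\begin{proof}
Take the leftmost common point. If it were a left endpoint of none of the sets, it could be moved slightly to the left inside all of them.
\end{proof}

\begin{lemma}\label{round}
Every hypergraph $H$ of $d$-intervals has $\tau(H)\le d\tau^*(H)$.
\end{lemma}
\begin{proof}
Let $g$ be a fractional cover of total weight $t=\tau^*(H)$. For each integer $1\le j\le dt$ let $y_j$ be the leftmost point with $g((-\infty,y_j])\ge j/d$. Every edge has a component $[a,b]$ of weight at least $1/d$, so some integer $j$ satisfies $g((-\infty,a))<j/d\le g((-\infty,b])$. Then $1\le j\le dt$ and $y_j\in[a,b]$. Thus the points $y_j$ pierce $H$.
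\end{proof}

\begin{proof}[Proof of Theorem \ref{pp}]
Let $f$ be a fractional matching of total weight $t=\tau^*(H)$. Draw edges $h_1,\dots,h_p$ independently from the distribution $f/t$. Any fixed point lies in $h_i$ with probability at most $1/t$. Since $|H|\ge p$, the drawn edges have a common point even if some of them coincide. By Lemma \ref{endpoint}, some $h_i$ has a left endpoint lying in the other $p-1$ drawn edges. For a fixed $i$, conditioning on $h_i$ shows that this has probability at most $d/t^{p-1}$. Hence $1\le pd/t^{p-1}$, which is the bound on $\tau^*(H)$. Lemma \ref{round} gives the bound on $\tau(H)$.
\end{proof}

\section{Families of $d$-intervals with the $(p,q)$ property}\label{sec:pq}

We use the standard estimate
\begin{equation}\label{eq:factorial}
\frac{q^{q-1}}{(q-1)!}=\prod_{i=1}^{q-1}\Big(1+\frac1i\Big)^i\le e^{q-1}.
\end{equation}

\begin{lemma}\label{sample}
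Let $H$ be a hypergraph of $d$-intervals with the $(p,q)$ property, and let $0<m\le t=\tau^*(H)$. Then
$$m\le p-1+md\Big(\frac{em}{qt}\Big)^{q-1}.$$
\end{lemma}
\begin{proof}
Let $f$ be a fractional matching of total weight $t$. Form $S\subseteq H$ by including each edge $h$ independently with probability $x_h=mf(h)/t\le 1$. Then $\mathbb{E}|S|=\sum_h x_h=m$.

Call an edge $h\in H$ \emph{crowded} if one of its left endpoints lies in at least $q-1$ edges of $S\setminus\{h\}$. By Lemma \ref{endpoint}, no $q$ uncrowded edges of $S$ have a common point. So $S$ has at most $p-1$ uncrowded edges, that is,
\begin{equation}\label{eq:delete}
|S|\le p-1+|\{h\in S: h\text{ is crowded}\}|.
\end{equation}

Let $H_v$ be the family of edges containing a point $v$, so that $\sum_{h\in H_v}x_h\le m/t$. By the union bound and \eqref{eq:factorial}, the probability that $v$ lies in at least $q-1$ edges of $S$ is at most
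$$\sum_{\substack{A\subseteq H_v\\ |A|=q-1}}\ \prod_{h\in A}x_h\le\frac{1}{(q-1)!}\Big(\sum_{h\in H_v}x_h\Big)^{q-1}\le\Big(\frac{em}{qt}\Big)^{q-1}.$$
Thus each edge $h$ is crowded with probability at most $d(\frac{em}{qt})^{q-1}$. This event depends only on $S\setminus\{h\}$, so it is independent of the event $h\in S$. Taking expectations in \eqref{eq:delete} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pq}]
Let $t=\tau^*(H)$. Either $t\le p$, or Lemma \ref{sample} with $m=p$ gives $1\le pd(\frac{ep}{qt})^{q-1}$, that is, $t\le\frac{ep}{q}(pd)^{\frac{1}{q-1}}$. In both cases the theorem follows from $\tau(H)\le dt$ (Lemma \ref{round}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $t=\tau^*(H)$. Either $t\le 2p$, or Lemma \ref{sample} with $m=2p$ gives $1\le 2d(\frac{2ep}{qt})^{q-1}$. Together with Lemma \ref{round}, this proves the upper bounds.

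For the lower bound we take disjoint copies of an example from \cite[Section 4.1]{BKNS}. Let $n\ge q$ be the largest integer with $\binom{n-1}{q-1}\le d$. By \eqref{eq:factorial},
$$d<\binom{n}{q-1}\le\Big(\frac{en}{q}\Big)^{q-1}.$$
Represent the $q$-subsets of $\{1,\dots,n\}$ by distinct points of $\mathbb{R}$, and let $h_i$ consist of the points whose subsets contain $i$. Then $h_1,\dots,h_n$ are $d$-intervals, any $q$ of them have a common point, and no point lies in more than $q$ of them.

Let $H$ consist of $s=\lfloor\frac{p-1}{q-1}\rfloor\ge 1$ disjoint copies of this family. Since $p>s(q-1)$, any $p$ edges include $q$ from one copy, so $H$ has the $(p,q)$ property. The constant function $1/q$ is a fractional matching, and $p\le(s+1)(q-1)\le 2sq$. Therefore
\[
\tau^*(H)\ge s\cdot\frac nq\ge\frac{p}{2q}\cdot\frac{d^{\frac{1}{q-1}}}{e}.\qedhere
\]
\end{proof}

\section{Families of $d$-trees}\label{sec:trees}

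Fix a root in the underlying tree. The \emph{depth} of a vertex is its distance from the root, and the \emph{top} of a subtree is its vertex of least depth. The following familiar fact, used also in \cite{alon1, zerbib}, lets tops take the place of left endpoints.

\begin{lemma}\label{top}
If two subtrees $A$ and $B$ meet, and the top of $A$ is at least as deep as the top of $B$, then the top of $A$ lies in $B$.
\end{lemma}
\begin{proof}
Let $v\in A\cap B$. Both tops lie on the path from $v$ to the root. The top of $A$ lies on the part of this path between $v$ and the top of $B$, and this part is contained in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Define the tops of an edge to be the tops of its components, so that there are at most $d$ of them. It suffices to verify Lemmas \ref{endpoint} and \ref{round} for $d$-trees, since the proofs of the upper bounds then apply with ``top'' in place of ``left endpoint''.

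Suppose that some edges share a vertex $v$. Among their components containing $v$, choose one with deepest top. By Lemma \ref{top}, this top lies in all the given edges. This proves the analogue of Lemma \ref{endpoint}.

For the analogue of Lemma \ref{round}, which is due to Alon \cite{alon1}, let $g$ be a fractional cover of total weight $\tau^*(H)$, and select from every edge a component of weight at least $1/d$. Pick a selected component with deepest top, mark this top, and discard all selected components containing it. Repeat until none is left. The marked vertices pierce $H$. By Lemma \ref{top} the picked components are pairwise disjoint, so there are at most $d\tau^*(H)$ of them.
\end{proof}

\section{Subgraphs of a graph of bounded tree-width}\label{sec:tw}

A graph $G$ has \emph{tree-width at most $k$} if there are a tree $T$ and sets $X_u\subseteq V(G)$, $u\in V(T)$, each of size at most $k+1$, such that:
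\begin{itemize}
\item[(i)] for every $v\in V(G)$, the set $T_v=\{u: v\in X_u\}$ spans a non-empty subtree of $T$;
\item[(ii)] $T_v\cap T_w\ne\emptyset$ whenever $v$ and $w$ are adjacent in $G$.
\end{itemize}
The reduction to trees is that of \cite{alon1, zerbib}, and we include it for completeness.

\begin{proof}[Proof of Theorem \ref{tw}]
For $h\in H$ put $h'=\bigcup_{v\in h}T_v$. By (i) and (ii), each component of $h$ contributes a connected subset of $T$, so $H'=(h')_{h\in H}$ is a hypergraph of $d$-trees. If some edges of $H$ share a vertex $v$, then their images all contain $T_v$. Hence $H'$ has the $(p,q)$ property, and by Theorem \ref{trees} it is pierced by a set $C\subseteq V(T)$ with
$$|C|\le\max\Big\{\frac{e}{q}(pd)^{\frac{q}{q-1}},~pd\Big\}.$$
A vertex $u$ lies in $h'$ exactly when $X_u$ meets $h$. Thus $\bigcup_{u\in C}X_u$ pierces $H$, and it has at most $(k+1)|C|$ elements.
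\end{proof}

\end{document}
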